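# Amplitude inequalities without finite generation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The intersection and amplitude inequalities of Christensen–Ferraro–Holm and Ferraro–Nason compare a complex $X$ with $X\otimes^{\mathbf L}Y$ or $\mathbf R\mathrm{Hom}(X,Y)$, where $Y$ has finite flat or injective dimension. They require $X$ to have degreewise finitely generated homology. We prove them for arbitrary $X$, with an error term equal to the embedding codimension. This error is optimal in every codimension. When $Y$ has finitely generated homology, the largest error in the intersection inequality is $0$ in positive characteristic, exactly $1$ in mixed characteristic, and unbounded in equal characteristic zero.

## 1. Introduction

Throughout, $R$ is a commutative nonnegative DG-ring with bounded homology. The ring $A=H_0(R)$ is noetherian local, with maximal ideal $\mathfrak m$ and residue field $k$, and each $H_i(R)$ is finitely generated over $A$. Noetherian local rings are a special case.

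Grading is homological. The functors $\otimes$ and $\operatorname{RHom}$ are derived, and are taken over $R$ unless indicated. We write
$$\Gamma=\mathbf R\Gamma_{\mathfrak m},\quad \Lambda=\mathbf L\Lambda^{\mathfrak m},\quad \operatorname{width}X=\inf(k\otimes X),\quad \operatorname{depth}X=-\sup\operatorname{RHom}(k,X).$$
"Torsion" and "complete" mean derived $\mathfrak m$-torsion and derived $\mathfrak m$-complete. Matlis duality is denoted $(-)^\vee$. We fix generators of $\mathfrak m$ and write $K_n$ for the Koszul DG-module on their $n$th powers, and $K=K_1$.

Let $\mathcal I$ (respectively $\mathcal F$) be the class of homologically bounded DG-modules $Y$ with $k\otimes Y\neq0$ and finite injective (respectively flat) dimension. For $X\in\mathsf D(R)$ with $k\otimes X\ne0$, consider the following inequalities.

- **(I$_\delta$)** For $Y\in\mathcal I$:
$$\sup\Lambda\operatorname{RHom}(X,Y)\ge-\inf\Gamma X+\operatorname{width}Y-\operatorname{depth}R-\delta.$$
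- **(H$_\delta$)** For $Y\in\mathcal I$ and $\sup X<\infty$:
$$\operatorname{amp}\Lambda\operatorname{RHom}(X,Y)\ge\operatorname{amp}\Gamma X-\delta.$$
- **(T$_\delta$)** For $Y\in\mathcal F$:
$$\operatorname{amp}\Lambda(X\otimes Y)\ge\operatorname{amp}\Lambda X-\delta.$$

### Previous results

These inequalities descend from the intersection theorem of Peskine–Szpiro and Roberts [PS, R], Iversen's amplitude inequality [I], and their extensions in [F, FI]. Jørgensen [J] and Yang [Y] gave DG versions.

The strongest known forms are due to Christensen, Ferraro and Holm [CFH] for rings, and to Ferraro and Nason [FN1, FN2] for DG-rings. Main Theorems 1 and 2 of [FN2] are (I$_0$), (H$_0$) and (T$_0$) for $X$ **with degreewise finitely generated homology**, assumed bounded in (I$_0$). In that setting $-\inf\Gamma X=\operatorname{lc.dim}X$ and $\operatorname{amp}\Lambda X=\operatorname{amp}X$.

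The comparisons of $X$ with $X\otimes Y$ or $\operatorname{RHom}(X,Y)$ in all these papers assume such finite generation. A different proposed strengthening, the strong intersection conjecture, was recently disproved by Ma [M].

### New results

By Cohen's theorem, $\widehat A$ is a quotient of a ring $Q=V[[x_1,\dots,x_n]]$, where $V$ is $k$ or a complete discrete valuation ring with residue field $k$. Let $c(R)$ be the least possible value of $\dim Q-\dim A$. If $A$ contains a field, then $c(R)=\operatorname{edim}A-\dim A$.

**Theorem A.** *The inequalities (I$_\delta$), (H$_\delta$) and (T$_\delta$) hold with $\delta=c(R)$, with no finite generation hypothesis on $X$ or on $Y$.*

Call $X$ *separated* if $H(X)\to\prod_nH(K_n\otimes X)$ is injective. DG-modules with degreewise finitely generated homology are separated, by Krull's intersection theorem. So are $\mathfrak m$-adically separated $A$-modules and Matlis duals of torsion DG-modules.

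**Theorem B.** *Suppose $\operatorname{char}k=p>0$. Put $\varepsilon=0$ if $p$ is nilpotent in $A$, and $\varepsilon=1$ otherwise.*

1. *If $Y$ is nonzero and perfect, then for every $X$,*
$$\inf\Gamma(X\otimes Y)\le\inf\Gamma X+\sup(k\otimes Y)+\varepsilon.$$
2. *If $Y\in\mathcal I$ has finitely generated homology, then (I$_\varepsilon$) and (H$_\varepsilon$) hold with no finite generation hypothesis on $X$.*
3. *Suppose $\varepsilon=0$. Let $Y\in\mathcal F$ satisfy $\inf Y=\operatorname{width}Y$; for example, $Y$ may be complete or have finitely generated homology. Then $\operatorname{amp}(X\otimes Y)\ge\operatorname{amp}X$ for every separated $X$.*
4. *If $Y$ is nonzero and perfect, then (T$_\varepsilon$) holds for every $X$ with countably generated homology.*

**Theorem C.** *In each case below there are a complete local complete intersection ring $R$, a nonzero finitely generated module $Y$ of finite projective and injective dimension, and a bounded torsion complex $T$, such that*
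$$T\otimes Y,\qquad \operatorname{RHom}(T,Y),\qquad T^\vee\otimes Y$$
*all have amplitude $0$.*

1. *For any $c\ge1$ and any field of characteristic zero: $R$ contains that field, $c(R)=c$, and $\operatorname{amp}T=c$.*
2. *For any prime $p$: $R$ is flat over $\mathbb Z_p$ with residue field $\mathbb F_p$, and $\operatorname{amp}T=1$.*

Taking $X=T$ or $X=T^\vee$ shows that all three bounds in Theorem A are optimal for every value of $c(R)$. It also shows that $\varepsilon$ is optimal in Theorem B(1) and (2), and that B(3) fails in mixed characteristic and in equal characteristic zero.

To my knowledge these theorems are new even for ordinary rings. I do not know whether the finiteness of $Y$ in B(2), or the countability in B(4), can be dropped.

## 2. Preliminaries

We use the standard formalism of torsion, completion and Matlis duality; see [S1, S2] and [FN2, §2]. Write $(-)^*=\operatorname{RHom}(-,R)$. Then
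$$\Gamma X\simeq\operatorname{hocolim}K_n^*\otimes X,\qquad \Lambda X\simeq\operatorname{holim}K_n\otimes X,$$
$$\Lambda\operatorname{RHom}(X,Y)\simeq\operatorname{RHom}(X,\Lambda Y)\simeq\operatorname{RHom}(\Gamma X,\Lambda Y)\simeq\operatorname{RHom}(\Gamma X,\Gamma Y).$$

**Nakayama's lemma** says that if $Z$ is derived $x$-complete and $H_j(Z)\neq0$, then $H_j(Z)\to H_j(K(x)\otimes Z)$ is nonzero. Hence $H_j(K(\mathbf x)\otimes Z)\ne0$ for any finite sequence $\mathbf x$ of such elements. Since $K$ is a finite extension of nonnegative shifts of $k$, it follows that
$$\inf\Lambda Z=\operatorname{width}Z\quad\text{for every }Z.\tag{2.1}$$
For $Z$ bounded above, looking at the socle of the top homology of $\Gamma Z$ gives $\sup\Gamma Z=-\operatorname{depth}Z$. Width is additive on tensor products, by the Künneth formula over $k$.

**Change of rings.** Let $J\subset A$ be a nilpotent ideal. Then $R$ is a finite extension of nonnegative shifts of $A/J$-modules. Therefore, for every $Z$,
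$$\inf(A/J\otimes Z)=\inf Z,\qquad \sup\operatorname{RHom}(A/J,Z)=\sup Z.\tag{2.2}$$
For any ideal $J$, replacing $A/J$ by its completion does not change $A/J\otimes Z$ when $Z$ is torsion, or $\operatorname{RHom}(A/J,Z)$ when $Z$ is complete.

**Evaluation.** Let $M$ be bounded below with degreewise finitely generated homology, let $X$ be bounded above, and let $Y$ be bounded. Then
$$\operatorname{RHom}(M,X)\otimes Y\simeq\operatorname{RHom}(M,X\otimes Y)\quad\text{if }\operatorname{flatdim}Y<\infty,\tag{2.3}$$
$$M\otimes\operatorname{RHom}(X,Y)\simeq\operatorname{RHom}(\operatorname{RHom}(M,X),Y)\quad\text{if }\operatorname{injdim}Y<\infty.\tag{2.4}$$
Both are clear for perfect $M$. They follow in general by approximating $M$ by perfect objects with arbitrarily highly connected cones. Taking $M=k$ gives, respectively,
$$\operatorname{depth}(X\otimes Y)=\operatorname{depth}X-\sup(k\otimes Y),\tag{2.5}$$
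$$\operatorname{width}\operatorname{RHom}(X,Y)=\operatorname{depth}X+\iota(Y),\quad\text{where }\iota(Y)=\inf\operatorname{RHom}(k,Y).\tag{2.6}$$
For $Y\in\mathcal I$, formula (2.6) shows that $\iota(Y)=\operatorname{width}Y-\operatorname{depth}R$, and that $\inf\Lambda\operatorname{RHom}(X,Y)=\iota(Y)-\sup\Gamma X$. Consequently **(I$_\delta$) and (H$_\delta$) are equivalent when $X$ is bounded above.**

The next lemma is a standard tensor-nilpotence argument.

**Lemma 2.1.** *Let $Y\in\mathcal F$. If $K\otimes X\otimes Y$ is bounded above, then so is $K\otimes X$.*

*Proof.* Replace $Y$ by a shift of $K\otimes Y$, so that $\inf Y=\operatorname{width}Y=0$. Choose $y\colon R\to Y$ with $k\otimes y$ split injective, and let $u\colon N\to R$ be its fibre. Then $k\otimes u=0$.

Since $K$ is a finite extension of shifts of $k$, we have $K\otimes u^{\otimes n}=0$ for some $n$. Thus $K$ is a summand of $K\otimes\operatorname{cone}(u^{\otimes n})$. This cone is a finite extension of the objects $Y\otimes N^{\otimes i}$ with $i<n$. Each $K\otimes X\otimes Y\otimes N^{\otimes i}$ is bounded above, because $N$ has finite flat dimension. ∎

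We use two theorems of Hochster and André [H1, H2, A]. Let $B$ be a noetherian local ring of dimension $d$.

- **Big Cohen–Macaulay modules.** There is a $B$-module of depth $d$.
- **Canonical element theorem.** There is a finitely generated $B$-module $M$ such that $\operatorname{Ext}^d_B(k,M)\to H^d_{\mathfrak m}(M)$ is nonzero.

## 3. Proof of Theorem A

The method is Serre's reduction to the diagonal [Se]; see [S3] for a derived adic form of it.

Put $B=\widehat A$, $d=\dim A$ and $c=c(R)$. Fix a surjection $Q=V[[x_1,\dots,x_n]]\to B$ with $e:=\dim Q=d+c$. Let $\pi$ generate the maximal ideal of $V$, so $\pi=0$ if $V$ is a field. We use two observations.

**(a)** Put $P=V[x_1,\dots,x_n]$. For a $Q$-complex $N$, the map $Q\otimes_PN\to N$ becomes an isomorphism after applying $\Gamma$ or $\Lambda$. Also, the Koszul complex $K(\mathbf x-\mathbf x')$ resolves $P$ over $P\otimes_VP=V[\mathbf x,\mathbf x']$.

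**(b)** Put $B_i=\Sigma^i\operatorname{Tor}^Q_i(B,B)$ for $0\le i\le e$. Let $N$ be a $B$-complex, and let $B$ act on $B\otimes_QN$ and $\operatorname{RHom}_Q(B,N)$ through the first argument. These complexes are finite extensions in $\mathsf D(B)$ of the $B_i\otimes_BN$ and of the $\operatorname{RHom}_B(B_i,N)$, respectively. To see this, filter the DG-ring $B\otimes_QB$ by its truncations. Its $H_0$ is $B$, so the two actions of $B$ agree on each quotient $B_i$.

**Proposition 3.1.** *If $T\ne0$ is torsion and $Z\neq0$ is complete, then*
$$\sup\operatorname{RHom}(T,Z)\ge\sup Z-\inf T-e.$$

*Proof.* By (2.2), we may replace $R,T,Z$ by $B$, $B\otimes T$, $\operatorname{RHom}(B,Z)$. By (a) and (b),
$$\operatorname{RHom}_P(T,Z)\simeq\operatorname{RHom}_Q(T,Z)\simeq\operatorname{RHom}_B(B\otimes_QT,Z)$$
is a finite extension of the complexes $\operatorname{RHom}_B(B_i,\operatorname{RHom}_B(T,Z))$. Hence
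$$\sup\operatorname{RHom}_P(T,Z)\le\sup\operatorname{RHom}_B(T,Z).$$

Put $G=\operatorname{RHom}_V(T,Z)$, with $\mathbf x$ acting through $T$ and $\mathbf x'$ through $Z$. It is derived $\mathbf x$-complete because $T$ is torsion, and derived $\mathbf x'$-complete because $Z$ is complete. Since
$$\operatorname{RHom}_P(T,Z)\simeq\Sigma^{-n}K(\mathbf x-\mathbf x')\otimes_{V[\mathbf x,\mathbf x']}G,$$
Nakayama's lemma gives $\sup\operatorname{RHom}_P(T,Z)\ge\sup G-n$.

Now suppose $H_i(T)\neq0$ and $H_j(Z)\ne0$. Every complex over $V$ is isomorphic in $\mathsf D(V)$ to its homology. So $G$ has the summand $\Sigma^{j-i}G'$, where $G'=\operatorname{RHom}_V(H_iT,H_jZ)$. We have
$$\operatorname{RHom}_V(k,G')\simeq\operatorname{Hom}_k\bigl(k\otimes_VH_iT,\operatorname{RHom}_V(k,H_jZ)\bigr).$$
This is nonzero, because $H_iT$ is $\pi$-torsion and $H_jZ$ is derived $\pi$-complete. Thus $G'\ne0$, and its homology lies in degrees between $-\dim V$ and $0$. Therefore $\sup G\ge j-i-\dim V$. As $e=n+\dim V$, the proposition follows. ∎

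### Proof of (I$_c$) and (H$_c$)

Let $N$ be an $A$-module of depth $d$. As in [CFH], formula (2.6) gives
$$\sup\Lambda Y\ge\sup\operatorname{RHom}(N,\Lambda Y)\ge\inf\Lambda\operatorname{RHom}(N,Y)=d+\iota(Y).$$
Proposition 3.1, applied to $T=\Gamma X$ and $Z=\Lambda Y$, now gives (I$_c$), and hence (H$_c$). ∎

### Proof of (T$_c$)

We may replace $X$ by $\Lambda X$. Put
$$s=\sup X,\qquad w=\operatorname{width}Y,\qquad\sigma=\sup\Lambda(X\otimes Y).$$
By (2.1), $\inf\Lambda(X\otimes Y)=\inf X+w$. So it suffices to prove
$$\sigma\ge s+w-c.\tag{3.1}$$
If $s=\infty$, this follows from Lemma 2.1 and Nakayama's lemma. Assume $s<\infty$.

Replacing $R,X,Y$ by $B$, $\operatorname{RHom}(B,X)$, $B\otimes Y$ preserves $s$, $w$ and $\sigma$. For $\sigma$, this follows from (2.2) and the following consequence of (2.3):
$$\Lambda(\operatorname{RHom}(A,X)\otimes Y)\simeq\operatorname{RHom}(A,\Lambda(X\otimes Y)).$$
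So assume $R=B$.

*Step 1: an auxiliary complex.* Take $M$ from the canonical element theorem, so there is a morphism $\Sigma^{-d}k\to\Gamma M$ that is nonzero on homology. By local duality,
$$L:=\operatorname{RHom}_Q(M,Q)\simeq\Sigma^{-e}(\Gamma M)^\vee.$$
Dualizing, we find morphisms $B\to\Sigma^cL\to k$ in $\mathsf D(B)$ whose composite is the canonical map.

Put $W=\Sigma^{c-w}\Lambda(L\otimes_BY)$. The composite
$$\Sigma^{-w}\Lambda Y\to W\to\Sigma^{-w}k\otimes_BY$$
is surjective and nonzero on $H_0$. Hence there is a morphism $W\to k$ in $\mathsf D(B)$ that is surjective on $H_0$.

*Step 2: $\sup\Lambda(X\otimes_QW)\le\sigma+c-w$.* Since $M$ is perfect over $Q$,
$$X\otimes_Q(L\otimes_BY)\simeq\operatorname{RHom}_B(M,\operatorname{RHom}_Q(B,X))\otimes_BY.$$
By (b) and (2.3), the completion of this complex is a finite extension of the complexes
$$\operatorname{RHom}_B\bigl(M\otimes_BB_i,\ \Lambda(X\otimes_BY)\bigr).$$
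Each has supremum at most $\sigma$.

*Step 3: $\sup\Lambda(X\otimes_QW)\ge s$.* Let $G$ be the derived $(\pi,\mathbf x,\mathbf x')$-completion of $X\otimes_VW$. By (a),
$$\Lambda(X\otimes_QW)\simeq K(\mathbf x-\mathbf x')\otimes_{V[\mathbf x,\mathbf x']}G.$$
The complex $X\otimes_Vk$ is already complete, so $W\to k$ induces a morphism $G\to X\otimes_Vk$. A class in $H_0(W)$ lifting $1\in k$ gives a $V$-linear morphism $X\to G$.

The composite $X\to X\otimes_Vk$ is the canonical map. It is nonzero on $H_s$, by Nakayama's lemma. Thus $H_s(G)\ne0$, and another application of Nakayama's lemma proves the claim.

Steps 2 and 3 give (3.1). ∎

## 4. Proof of Theorem B

A homology class of $X$ that survives in $k\otimes X$ survives in $X\otimes Y$, for suitably normalized $Y$; compare [IMSW]. In characteristic $p$ it is enough that the class survive in some $K_n\otimes X$. The use of Frobenius here goes back to [PS]; see [MW] for modules of finite flat dimension.

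**Proposition 4.1.** *Let $R=A$ be an ordinary ring containing $\mathbb F_p$. Let $Y\in\mathcal F$ satisfy $\inf Y=\operatorname{width}Y=0$, and let $X$ be bounded above. If $\sup(X\otimes Y)<0$, then $H_0(X)\to H_0(K_n\otimes X)$ is zero for every $n$.*

*Proof.* For a complex $Z$ that is bounded above, $\sup Z=\sup_{\mathfrak p}(-\operatorname{depth}Z_{\mathfrak p})$. Indeed, equality is attained at an associated prime of the top homology. So (2.5) gives
$$\sup(X\otimes Y)=\sup_{\mathfrak p\in\operatorname{Spec}A}\bigl\{\sup(k(\mathfrak p)\otimes Y)-\operatorname{depth}X_{\mathfrak p}\bigr\}.\tag{4.1}$$

Represent $Y$ by a bounded complex of flat modules. For $q$ a power of $p$, let $Y^{(q)}$ be its base change along the $q$th power map. Then $k(\mathfrak p)\otimes Y^{(q)}$ is obtained from $k(\mathfrak p)\otimes Y$ by a field extension. By (4.1), $\sup(X\otimes Y^{(q)})<0$.

The hypothesis on $Y$ provides chain maps $A\to Y\to k$ whose composite is the canonical map. Base change gives $A\to Y^{(q)}\to A/\mathfrak m^{[q]}$. Since $K_n$ has finite length homology,
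$$H_0(K_n)=\varinjlim_t\operatorname{Hom}_{\mathsf D(A)}(A/\mathfrak m^t,K_n).$$
So $A\to K_n$ factors through $A/\mathfrak m^{[q]}$ for $q\gg0$. Hence $X\to K_n\otimes X$ factors through $X\otimes Y^{(q)}$, whose $H_0$ vanishes. ∎

For parts (1) and (2), put $B=\widehat A/p\widehat A$, $T=\Gamma X$ and $T'=B\otimes T$. Then
$$\inf T'\le\inf T+\varepsilon.\tag{4.2}$$
For $\varepsilon=0$ this is (2.2). In general, $H_j(T)\neq0$ implies $H_{j+1}(K(p)\otimes T)\ne0$, because $H_j(T)$ is $p$-power torsion. Also $K(p)$ is a finite extension of nonnegative shifts of $A/pA$-modules. Thus $\inf T'\le\inf(K(p)\otimes T)\le\inf T+1$.

### Proof of (1)

Base change to $B$ cannot decrease $\inf(T\otimes Y)$. By (4.2), we may therefore assume $R=B$ and $\varepsilon=0$.

If $\inf T=-\infty$, then Proposition 3.1 with $Z=(\Gamma Y)^\vee$ gives $\inf(T\otimes Y)=-\infty$.

Otherwise, shift so that $\inf T=0$ and $\sup(k\otimes Y)=0$. Then $\inf Y^*=\operatorname{width}Y^*=0$. Suppose $\inf(T\otimes Y)>0$. Then $T^\vee\otimes Y^*\simeq(T\otimes Y)^\vee$ has negative supremum. By Proposition 4.1 and Matlis duality, all the maps $H_0(K_n^*\otimes T)\to H_0(T)$ vanish. Their colimit is an isomorphism, which contradicts $H_0(T)\neq0$. ∎

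### Proof of (2)

Put $Y'=\operatorname{RHom}(B,\Lambda Y)$ and $F=(\Gamma Y')^\vee$, the dual being taken over $B$. The complex $F$ is complete. By (2.4),
$$k\otimes_BF\simeq\operatorname{RHom}(k,Y)^\vee.$$
This has nonzero, finite-dimensional total homology, and its supremum is $-\iota(Y)$.

It follows that $F$ is perfect, by induction on $\dim_kH(k\otimes_BF)$. Indeed, by (2.1) there is a morphism $\Sigma^{\inf F}B\to F$ that is nonzero after tensoring with $k$. Its cone is complete and has smaller invariant, and a complete complex with invariant $0$ is zero.

Hence $\Gamma Y'$ has artinian homology and $\Gamma Y'\simeq F^\vee$. We obtain
$$\operatorname{RHom}(B,\Lambda\operatorname{RHom}(X,Y))\simeq\operatorname{RHom}_B(T',Y')\simeq(T'\otimes_BF)^\vee.$$
By part (1) over $B$, and by (4.2),
$$\sup\Lambda\operatorname{RHom}(X,Y)\ge-\inf(T'\otimes_BF)\ge-\inf T'+\iota(Y)\ge-\inf\Gamma X+\iota(Y)-\varepsilon.$$
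This is (I$_\varepsilon$), and (H$_\varepsilon$) follows. ∎

### Proof of (3)

Shift so that $\inf Y=\operatorname{width}Y=0$. We first prove the following.

> **(★)** If $s=\sup X$ is finite and $H_s(X)\to\prod_nH_s(K_n\otimes X)$ is injective, then $\sup(X\otimes Y)\ge s$.

Put $X'=\operatorname{RHom}(A/pA,X)$. Since $p$ is nilpotent, $H_s(X')$ is a nonzero submodule of $H_s(X)$. So $H_s(X')\to H_s(K_n\otimes X')$ is nonzero for some $n$. Proposition 4.1 over $A/pA$ gives $\sup(X'\otimes Y)\ge s$. By (2.3), $X'\otimes Y\simeq\operatorname{RHom}(A/pA,X\otimes Y)$. This proves (★).

Now let $X$ be separated. Each $K_n$ is a finite extension of copies of $K$, so $H_j(X)\ne0$ implies $H_j(K\otimes X)\ne0$. Hence $\operatorname{width}X=\inf X$, and
$$\inf(X\otimes Y)\le\operatorname{width}(X\otimes Y)=\inf X.$$
Also $\sup(X\otimes Y)\ge\sup X$. This follows from (★) if $\sup X$ is finite, and from Lemma 2.1 otherwise. ∎

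### Proof of (4)

We need a lemma on towers; its second part is a variant of Gray's theorem [G]. A tower $(M_n)$ is *pro-zero* if for each $n$ some transition map $M_l\to M_n$ vanishes.

**Lemma 4.2.** *Let $(M_n)$ be a tower of $A$-modules, each killed by a power of $\mathfrak m$. It is pro-zero if either of the following holds:*

1. $\varinjlim M_n^\vee=0$;
2. *each $M_n$ is countably generated and $\varprojlim M_n=\varprojlim^1M_n=0$.*

*Proof.* Fix $n$, and let $I_l$ be the image of $M_l\to M_n$.

(1) If no $I_l$ is zero, their socles form a descending chain of nonzero vector spaces. Some linear functional on the socle of $M_n$ is nonzero on all of them. Extend it to an element of $M_n^\vee$. This element survives in the colimit, a contradiction.

(2) We have $\varprojlim^1I_l=0$, so $M_n\to\varprojlim_lM_n/I_l$ is onto. The target is therefore a complete metrizable group that is a countable union of finite length submodules. These are discrete, hence closed. By Baire's theorem the target is discrete, so the $I_l$ stabilize. This holds for every $n$, so the stable images are quotients of $\varprojlim M_n=0$. ∎

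Normalize $\inf Y=0$. By (2.1), it suffices to prove
$$\sup\Lambda X\le\sup\Lambda(X\otimes Y)+\varepsilon.$$

First let $\varepsilon=0$. By shifting $X$, it is enough to show that $\sup\Lambda(X\otimes Y)<0$ implies $\sup\Lambda X<0$.

By the Milnor sequence and Lemma 4.2(2), the towers $H_j(K_n\otimes X\otimes Y)$ are pro-zero for $j\ge1$. Hence
$$\Gamma(X^\vee)\otimes Y^*\simeq\operatorname{hocolim}(K_n\otimes X\otimes Y)^\vee$$
has nonnegative infimum. Part (1) gives $\inf\Gamma(X^\vee)\ge0$. By Lemma 4.2(1), the towers $H_j(K_n\otimes X)$ are pro-zero for $j\ge1$.

Therefore $\sup\Lambda X\le0$ and $H_0(\Lambda X)=\varprojlim H_0(K_n\otimes\Lambda X)$. If this module were nonzero, (★) would give $\sup(\Lambda X\otimes Y)\ge0$. That is impossible, since $\Lambda X\otimes Y\simeq\Lambda(X\otimes Y)$.

For $\varepsilon=1$, apply the case just proved over the DG-ring $K(p)$. Together with Nakayama's lemma, it gives
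$$\sup\Lambda X\le\sup\Lambda(K(p)\otimes X)\le\sup\Lambda(K(p)\otimes X\otimes Y)\le\sup\Lambda(X\otimes Y)+1.\qquad∎$$

## 5. Proof of Theorem C

Let $V$ be a field of characteristic zero or $\mathbb Z_p$, and let $r\ge2$. Let $\Phi$ be a $2r\times r$ matrix of variables of degree $1$, and let $\Omega$ be the standard symplectic $2r\times2r$ matrix. Put
$$S=V[\Phi]/(\Phi^{\mathsf t}\Omega\Phi),\qquad F=\bigl(S(-2)^r\xrightarrow{\ \Phi\ }S(-1)^{2r}\xrightarrow{\ \Phi^{\mathsf t}\Omega\ }S^r\bigr),$$
with $F$ in homological degrees $2,1,0$. The ring $S$ is defined by $\binom r2$ quadrics. Ignoring the internal grading, $F^*\cong\Sigma^{-2}F$. The complex $F$ is split exact on the open set $U\subset\operatorname{Spec}S$ where $\Phi$ has rank $r$.

### Geometry

Let $\mathrm{LG}$ be the Lagrangian Grassmannian of $V^{2r}$, with tautological subbundle $\mathcal E$. Let $f\colon W\to\mathrm{LG}$ be the total space of $\mathcal E^{\oplus r}$. Its points are tuples $(L;v_1,\dots,v_r)$ with $L$ Lagrangian and $v_i\in L$.

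Let $D\subset W$ be the divisor $v_1\wedge\dots\wedge v_r=0$. Then $\mathcal O(D)=f^*\det\mathcal E$ and $U=W\setminus D$. Locally on $\mathrm{LG}$, the divisor $D$ is a generic determinantal hypersurface. So it is flat over $V$ with geometrically reduced fibres.

At a geometric point of $D$, choose a hyperplane $L'\subset L$ containing all the $v_i$. The Lagrangians containing $L'$ form a projective line. Keeping the $v_i$ fixed, we obtain:

> **(†)** Every geometric point of $D$ lies on a projective line in $D$ that is contracted in $\operatorname{Spec}S$ and on which $\mathcal O(D)$ has degree $-1$.

Over a field, $W$ has dimension $r^2+\binom{r+1}2=2r^2-\binom r2$, and it surjects onto $\operatorname{Spec}S$. Hence $S$ is a complete intersection, flat over $V$. By (†), the complement of $U$ in $\operatorname{Spec}S$ has codimension at least $2$. The acyclicity lemma [PS] then shows that $F$ resolves $H_0(F)$.

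**Lemma 5.1.** *The graded modules $H^0(U,\mathcal O)$ and $H^1(U,\mathcal O)$ are nonzero and vanish in internal degrees below $-2$. If $r\ge3$, their graded pieces are finitely generated over $V$.*

*Proof.* We have $H^i(U,\mathcal O)=\varinjlim_jH^i(W,\mathcal O(jD))$. The graded pieces of $f_*\mathcal O(jD)$ and $f_*\mathcal O_D(jD)$ are coherent on $\mathrm{LG}$, so their cohomology is finitely generated over $V$. The sheaf $f_*\mathcal O_W$ has no pieces of negative degree.

First work over the fraction field of $V$. By Cauchy's formula, $f_*\mathcal O_U$ is a direct sum of the Schur bundles $\mathbb S_\lambda\mathcal E^*$, over all integer sequences $\lambda_1\ge\dots\ge\lambda_r$. Each occurs with finite positive multiplicity, in internal degree $|\lambda|=\sum\lambda_a$. The subsheaf $f_*\mathcal O(jD)$ consists of the summands with $\lambda_r\ge-j$. So $f_*\mathcal O_D(jD)$ consists of those with $\lambda_r=-j$.

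Put $\mu=\lambda+(r,r-1,\dots,1)$. Bott's theorem [B; W, §4.3] says that $H^i(\mathrm{LG},\mathbb S_\lambda\mathcal E^*)\ne0$ exactly when the numbers $\mu_a+\mu_b$, for $a\le b$, are all nonzero and exactly $i$ of them are negative. For $i=1$ this means $\mu_r<0<\mu_{r-1}+\mu_r$. If $\lambda_r=-j$, the condition becomes $j\ge2$ and $\lambda_{r-1}\ge j-2$. It implies
$$|\lambda|\ge(r-1)(j-2)-j=(r-2)(j-2)-2.$$
The weight $(0,\dots,0,-2)$ satisfies the condition, so $H^1(U,\mathcal O)\ne0$. Clearly $H^0(U,\mathcal O)\neq0$.

Now return to $V$, and let $j\ge1$. By (†) and reducedness, $\mathcal O_D(jD)$ has no nonzero sections on any geometric fibre of $D$ over $V$. Hence $H^0(D,\mathcal O_D(jD))=0$, and $H^1(D,\mathcal O_D(jD))$ is torsion-free over $V$. By the computation above, the latter module vanishes for $j=1$. For $j\ge2$ it vanishes in degrees below $(r-2)(j-2)-2$.

Use the sequences
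$$0\to\mathcal O((j-1)D)\to\mathcal O(jD)\to\mathcal O_D(jD)\to0.$$
They show that $H^0(U,\mathcal O)=H^0(W,\mathcal O)$ and that $H^1(U,\mathcal O)$ vanishes in degrees below $-2$. If $r\ge3$, they also show that the direct system $H^1(W,\mathcal O(jD))$ stabilizes in each degree. ∎

### A complex that loses amplitude

Let $\check C$ be the Čech complex of the cover of $U$ given by the maximal minors of $\Phi$. It is a complex of graded $S$-modules with $H_{-i}(\check C)=H^i(U,\mathcal O)$, and $F\otimes_S\check C$ is acyclic.

Let $C'=\tau_{\ge-1}\check C$ be its soft truncation. Then
$$F\otimes_SC'\simeq\Sigma^{-1}F\otimes_S(\check C/C').$$
The left side has infimum at least $-1$. The right side has supremum at most $-1$, because $\sup(\check C/C')\le-2$ and $F$ has length $2$. The only remaining homology is $H_0(F)\otimes_SH^1(U,\mathcal O)$, with the ordinary tensor product. It is nonzero by Lemma 5.1 and the graded Nakayama lemma.

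Let $C\subset C'$ be the subcomplex of elements of internal degree at least $-2$. By Lemma 5.1, the inclusion is a quasi-isomorphism. Thus the internal grading of $C$ is bounded below, and
$$\operatorname{amp}C=1,\qquad\operatorname{amp}(F\otimes_SC)=0.$$

For case (2) of the theorem, take $V=\mathbb Z_p$ and $r=3$.

For case (1), take $V$ to be the given field and $r=2$, so that $S$ is a quadric hypersurface in eight variables. Then replace $S,F,C$ by their $c$-fold tensor powers over $V$. The new $S$ is a complete intersection of embedding codimension $c$. The new $F$ is again a finite free resolution, self-dual up to shift. By the Künneth formula, $\operatorname{amp}C=c$ and $\operatorname{amp}(F\otimes_SC)=0$.

### Passing to the local ring

Let $R=\prod_nS_n$ be the completion of $S$ at its graded maximal ideal, and put $Y=H_0(R\otimes_SF)$. This module is nonzero and has finite projective dimension. It has finite injective dimension because $R$ is Gorenstein.

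Put $E_V=V$ in case (1) and $E_V=\mathbb Q_p/\mathbb Z_p$ in case (2). Writing $C_{(n)}$ for the part of $C$ of internal degree $n$, let
$$T=\bigoplus_n\operatorname{Hom}_V(C_{(n)},E_V).$$
The internal grading of $C$ is bounded below, so every element of $T$ is killed by a power of $S_+$. Thus $T$ is a complex of $R$-modules. In case (2) its homology is also $p$-power torsion, by the last assertion of Lemma 5.1. So $T$ is torsion in both cases.

Since $E_V$ is an injective cogenerator over $V$, we have $\operatorname{amp}T=\operatorname{amp}C$. The complex $T\otimes Y^*$ is the graded dual of $F\otimes_SC$, so it has amplitude $0$. So does $T\otimes Y$, by self-duality of $F$. Finally,
$$T^\vee\otimes Y\simeq(T\otimes Y^*)^\vee,\qquad \operatorname{RHom}(T,Y)\simeq\operatorname{RHom}(T\otimes Y^*,\Gamma R)\simeq\Sigma^{-\dim R}(T\otimes Y^*)^\vee.$$
Both complexes are complete and have amplitude $0$. This proves Theorem C. ∎
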